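# Normalisers of all abelian ideals of a Borel subalgebra, and the classification of reflexive ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev described the normalisers of the root-minimal and the maximal abelian ideals of a Borel subalgebra. He also made conjectures on *reflexive* ideals, those that can be recovered from the grading attached to their normaliser. We extend the description of normalisers to every abelian ideal and prove the conjectures in a stronger form. We give an upper bound for the height of the normaliser that is attained exactly by the reflexive ideals. Finally, we classify and count the reflexive ideals in all types.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n\ge2$, with roots $\Delta\supset\Delta^+\supset\Pi=\{\alpha_1,\dots,\alpha_n\}$ in Bourbaki's numbering. Write $[\gamma:\alpha]$ for the coefficient of $\alpha$ in $\gamma$. Let $\theta=\sum n_i\alpha_i$ be the highest root, and put $n_0=1$ and $\mathcal H=\{\gamma\in\Delta^+:(\gamma,\theta)>0\}$.

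The affine simple roots are $\widehat\Pi=\Pi\cup\{\alpha_0\}$, where $\alpha_0=\delta-\theta$. *Nodes* are the vertices $0,\dots,n$ of the extended Dynkin diagram. The *level* $\operatorname{lev}\eta$ of a vector $\eta\in\mathbb R\Delta\oplus\mathbb R\delta$ is its $\delta$-coordinate. For $w$ in the affine Weyl group, $N(w)$ is the set of positive affine roots that $w$ makes negative.

We identify an abelian ideal of the Borel subalgebra with its set of roots $I\subset\Delta^+$. We use the following known results.

* (Peterson; see [Ko].) The rule $N(w_I)=\delta-I$ is a bijection $I\mapsto w_I$ from the abelian ideals onto the *minuscule* elements, those whose inversions all have level $1$.
* ([P1].) If $I\neq\varnothing$, its *rootlet* $\mu=w_I(2\delta-\theta)$ is a long root in $\Delta^+$. For each long $\mu\in\Delta^+$, the set $\mathrm{Ab}_\mu$ of ideals with rootlet $\mu$ has a least element $I(\mu)_{\min}$ and a greatest element $I(\mu)_{\max}$. They coincide exactly when $(\mu,\theta)\ne0$. The minuscule element of $I(\mu)_{\min}$ is $w_\mu s_0$, where $w_\mu$ is the shortest element of the Weyl group taking $\theta$ to $\mu$. The maximal abelian ideals are the $I(\mu)_{\max}$ with $\mu$ simple.

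Let $\Pi(I)$ be the set of simple roots of the standard Levi subalgebra of the normaliser of $I$. For $S\subset\Pi$ put $\deg_S\gamma=\sum_{\alpha\in S}[\gamma:\alpha]$, and call $h(S)=\deg_S\theta$ the *height* of $S$. Following [P3], define
$$f_1(I)=\Pi\setminus\Pi(I),\qquad f_2(S)=\{\gamma\in\Delta^+:\deg_S\gamma>h(S)/2\}.$$
The set $f_2(S)$ is an abelian ideal. An ideal $I$ is *reflexive* if $f_2f_1(I)=I$. The empty ideal is reflexive.

### Previous results

Membership in $\Pi(I)$ can be tested using the minimal roots of $I$ [PR] or using $w_I$ [P2]. In [P3], Panyushev obtained the following.

1. He gave formulas for $\Pi(I(\mu)_{\min})$ for all $\mu$, and for $\Pi(I(\mu)_{\max})$ when $\mu$ is simple (Theorems 2.3 and 3.9). The other root-maximal ideals were left open.
2. He showed, case by case, that $I(\mu)_{\min}$ and $I(\mu)_{\max}$ are reflexive when $\mu$ is simple, and found the heights of their normalisers (Theorem 4.2).
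3. He showed that all abelian ideals are reflexive in types $A$ and $C$, and only in these types (Theorem 4.5).

In Remark 4.6 he conjectured that $f_1f_2$ and $f_2f_1$ are idempotent, and that $f_1,f_2$ induce inverse bijections between their images. He also asked for a determination of all reflexive ideals. Later he showed that $f_2(\{\alpha_i\})$ is a maximal abelian ideal when $n_i$ is odd [P4, §3]. I know of no other progress on these problems.

### New results

Only rootlets $\mu\perp\theta$ have ideals other than $I(\mu)_{\min}$. For such $\mu$ we use the following notation.

* $\Pi_\mu=\{\beta\in\Pi:(\beta,\mu)=0\}$.
* $K$ is the component of the node $0$ in the subdiagram $\{i:(\alpha_i,\mu)=0\}$.
* $Q$ is the set of nodes outside $K$ that are adjacent to $K$.
* $W^K$ is the set of shortest coset representatives for the quotient $W_K/W_{K\setminus\{0\}}$ of finite parabolic subgroups.

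The ideals in $\mathrm{Ab}_\mu$ are the ideals $I_v$ with minuscule element $vw_\mu s_0$, where $v\in W^K$ ([S], [CP]; see Lemma 2). Let $\operatorname{supp}v$ be the set of nodes occurring in a reduced word for $v$.

Outside type $A$, both $Q$ and $\Pi\cap\mathcal H$ turn out to be singletons, which we write as $\{q\}$ and $\{\alpha(q)\}$. In type $A$, with $\mu=\alpha_i+\dots+\alpha_j$, we have $Q=\{i-1,j+1\}$, and we put $\alpha(i-1)=\alpha_n$ and $\alpha(j+1)=\alpha_1$.

**Theorem A.** For every long positive root $\mu\perp\theta$ and every $v\in W^K$,
$$\Pi(I_v)=\{w_\mu^{-1}\beta:\beta\in\Pi_\mu,\ v\beta\in\widehat\Pi\}\ \sqcup\ \{\alpha(q):q\in Q\text{ is adjacent to }\operatorname{supp}v\}.$$
In particular, $\Pi(I(\mu)_{\max})=w_\mu^{-1}(\Pi_\mu)\sqcup(\Pi\cap\mathcal H)$, whether or not $\mu$ is simple.

For an abelian ideal $I$, let $T(I)$ be the set of $\alpha_i\in\Pi(I)$ such that $[\gamma:\alpha_i]\ge n_i/2$ for all $\gamma\in I$ and $[\gamma:\alpha_i]\le n_i/2$ for all $\gamma\in\Delta^+\setminus I$.

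**Theorem B.** We have $f_2f_1f_2=f_2$. Hence the reflexive ideals are exactly the ideals $f_2(S)$, and the conjectures of [P3, Remark 4.6] hold. For reflexive $I$,
$$f_2^{-1}(I)=\{S:\ f_1(I)\subset S\subset f_1(I)\cup T(I)\}.$$

The *labels* of $I$ are the integers $e_i=\operatorname{lev}(w_I^{-1}\alpha_i)$, for $0\le i\le n$. They are a form of the Kostant–Peterson parameter of $I$ [Ko]. Put
$$k(I)=\sum_{i:\,e_i>0}n_i .$$

**Theorem C.** Let $I\ne\varnothing$ have rootlet $\mu$, and let $S=f_1(I)$. Then
$$h(S)\le\begin{cases}2k(I)-1&\text{if }\mu\text{ is simple},\\ 2k(I)-2&\text{otherwise.}\end{cases}$$
Equality holds if and only if $I$ is reflexive. In that case $I=\{\gamma:\deg_S\gamma\ge k(I)\}$.

Below, *the branch node* means the trivalent node of the ordinary Dynkin diagram, if there is one.

**Theorem D.** Suppose $\mathfrak g$ is not of type $A$. Let $I\neq\varnothing$ have rootlet $\mu$, and let $J$ be the support of $\mu$.

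1. Suppose $\mu$ is not simple. Then $I$ is reflexive if and only if both of the following hold:
   * $\mu$ is the highest root of $J$;
   * $J$ contains a multiple bond, or $J$ contains the branch node and at least two of its neighbours.
2. Suppose $\mu=\alpha_p$. For each neighbour $r\ne0$ of $p$, let $L_r$ be the component of $r$ in the extended diagram with $p$ removed. Delete the nodes with label $1$ from $\{p\}\cup L_r$, and let $D_r$ be the component of $p$ in what remains. Then $D_r$ has exactly one node $q_r$ with label $-1$, and $D_r$ is of finite type if $I$ is not maximal. The ideal $I$ is reflexive if and only if one of the following holds:
   * $I$ is maximal;
   * $p$ is the branch node;
   * some $q_r$ has coefficient at least $2$ in the highest root of $D_r$.

**Corollary E.** The number of reflexive ideals, including the empty one, is as follows.

| $A_n,\ C_n$ | $B_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
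|---|---|---|---|---|---|---|---|
| $2^n$ | $2^{n-1}+2$ | $2^{n-1}+4$ | $30$ | $50$ | $91$ | $10$ | $3$ |

Apart from separating type $A$, the proofs of Theorems A–D are uniform. Only the count goes type by type.

## 2. Labels

The facts in this section are essentially known; see [CP, §4], [P1], [P2, Theorem 2.8] and [S]. We prove them in the form we need. Roots are real unless stated otherwise.

Fix $I\ne\varnothing$ with rootlet $\mu$, and let $J$ be the support of $\mu$. Put $w=w_I$ and $\beta_i=w^{-1}\alpha_i$. The $\beta_i$ form the base of the positive system $P=w^{-1}\widehat\Delta^+$. This system consists of
$$I-\delta,\qquad \Delta^+,\qquad \delta-(\Delta\setminus I),\qquad\text{and all roots of level}\ge2. \tag{1}$$
Coefficients at nodes, and supports of elements of $P$, will refer to the base $(\beta_i)$. With $\sigma=2\delta-\theta$ we have
$$\delta=\sum n_i\beta_i,\qquad \sum n_ie_i=1,\qquad \sigma=\sum_{i\in J}[\mu:\alpha_i]\beta_i,\qquad(\beta_i,\theta)=-(\alpha_i,\mu). \tag{2}$$

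**Lemma 1.**

(a) Every $\eta\in P$ has level at least $-1$. If its level is $m\ge2$, then $\eta-\sigma-(m-2)\delta$ has non-negative coefficients.

(b) Each node is of one of four kinds:

* $e_i=-1$ and $\beta_i=\gamma-\delta$, with $\gamma$ minimal in $I$;
* $e_i=0$ and $\beta_i\in\Pi$;
* $e_i=1$ and $\beta_i=\delta-\nu$, with $\nu$ maximal in $\Delta^+\setminus I$;
* $e_i=2$ and $\beta_i=\sigma$, which happens exactly when $\mu=\alpha_i$.

(c) $\Pi(I)=\{\beta_i:e_i=0\}$.

(d) Suppose $e_j=1$ and $\beta_j=\delta-\nu$. Then $s_jw$ is minuscule, with labels $e_i-\langle\alpha_i,\alpha_j^\vee\rangle$ and rootlet $\mu-\langle\theta,\nu^\vee\rangle\alpha_j$. We call this step *firing* $j$. Every abelian ideal containing $I$ arises from $I$ by firings. In particular, $I$ is maximal if and only if no label equals $1$.

*Proof.* (a) The first claim follows from (1). If $\eta=\gamma+m\delta$, the stated difference is $\gamma+\theta$. This is a non-negative combination of $\Pi\subset P$.

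(b) This follows from (1) and (a), because no $\beta_i$ is a sum of two or more elements of $P\cup\{\delta\}$.

(c) A simple root $\alpha$ lies in $\Pi(I)$ if and only if $s_\alpha I=I$. By (1), this says that $s_\alpha$ preserves $P\setminus\{\alpha\}$. That holds exactly when $\alpha$ belongs to the base of $P$.

(d) We have $N(s_jw)=N(w)\cup\{\beta_j\}$, and the two formulas follow by applying $s_j$. If $I\subset I'$, then $N(w_I)\subset N(w_{I'})$. So $w_{I'}$ arises from $w_I$ by left multiplications by simple reflections, each adding one inversion. These inversions have level $1$. ∎

Put $K=\varnothing$ and $W^K=\{1\}$ when $(\mu,\theta)\ne0$.

**Lemma 2.** Let $u=w_\mu s_0$.

(a) The labels of $I(\mu)_{\min}$ are $e_0=1-\langle\theta,\mu^\vee\rangle$ and $e_i=\langle\alpha_i,\mu^\vee\rangle$ for $i\neq0$.

(b) $K$ is disjoint from $J$ and not adjacent to it. For $q\in Q$ we have $\langle\alpha_q,\mu^\vee\rangle=-1$.

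(c) The minuscule elements of the ideals in $\mathrm{Ab}_\mu$ are the $vu$ with $v\in W^K$. A reduced word for $v$, read from right to left, is a sequence of firings.

(d) The labels on $J$ are the same for all $I\in\mathrm{Ab}_\mu$. So is the span of $\{\beta_i:i\in L\}$, for each component $L$ of the complement of $J$ in the extended diagram.

*Proof.* (a) Since $s_0x=x+\langle x,\theta^\vee\rangle(\delta-\theta)$, we have
$$\operatorname{lev}(u^{-1}\eta)=\operatorname{lev}\eta+\langle\eta,\mu^\vee\rangle.\tag{3}$$

(b) A node outside $J$ and adjacent to $J$ has $(\alpha_i,\mu)<0$. So a path in $K$ starting at $0$ reaches neither such a node nor $J$. Hence a node $q\in Q$ lies outside $J$. It is not orthogonal to the long root $\mu$, so $\langle\alpha_q,\mu^\vee\rangle=-1$.

(c) Each $I\in\mathrm{Ab}_\mu$ arises from $I(\mu)_{\min}$ by firings. A firing never raises the rootlet, so all the fired nodes are orthogonal to $\mu$. Nodes orthogonal to $\mu$ and outside $K$ start with label $0$, and firings in $K$ do not affect them. So only nodes of $K$ are fired. Thus $w_I=vu$ with $v\in W_K$ and $N(vu)=N(u)\sqcup u^{-1}N(v)$.

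Let $\eta$ be a positive root in the span of $\{\alpha_i:i\in K\}$. By (3), the level of $u^{-1}\eta$ is $[\eta:\alpha_0]$. By (b) and Lemma 1(a), this level is at most $1$. So $u^{-1}N(v)$ lies in level $1$ if and only if every inversion of $v$ involves $\alpha_0$, that is, if and only if $v\in W^K$.

Conversely, for $v\in W^K$ the roots $u^{-1}N(v)$ have level $1$ and are therefore positive. So the formula for $N(vu)$ holds, and $vu$ is minuscule with rootlet $v\mu=\mu$. The same applies to every right factor of a reduced word for $v$.

(d) This follows from (b) and (c), since $K$ is connected. ∎

## 3. Proof of Theorem A

Let $w=vu$. We determine the roots $\beta_i$ with $e_i=0$.

*Roots orthogonal to $\theta$.* Lemmas 1(b) and 2(a), applied to $I(\mu)_{\min}$, give $w_\mu^{-1}\Pi_\mu=u^{-1}\Pi_\mu\subset\Pi\cap\theta^\perp$. For $\alpha\in\Pi\cap\theta^\perp$ we have $w\alpha=vw_\mu\alpha$. So the first set in the theorem lies in $\Pi(I_v)$.

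Conversely, suppose $\alpha\in\Pi\cap\theta^\perp$ and $w\alpha=\alpha_i$. Then $\alpha_i\perp\mu$ by (2). Hence $w_\mu\alpha=v^{-1}\alpha_i$ lies in the span of $\Pi_\mu\cup\{\alpha_0\}$. It has level $0$, so it lies in the span of $\Pi_\mu$. Thus $\alpha$ lies in the span of the subset $w_\mu^{-1}\Pi_\mu$ of $\Pi$, and therefore belongs to that subset.

*Roots not orthogonal to $\theta$.* These come from nodes $i$ with $(\alpha_i,\mu)\ne0$. Such a node has non-zero label for $I(\mu)_{\min}$, and firings in $K$ change this label only if $i\in Q$.

The label of $q\in Q$ starts at $-1$. It changes exactly when a neighbour of $q$ is fired, and then it increases. It never becomes positive: we have $(\beta_q,\theta)>0$ by (2), whereas nodes with positive label have $(\beta_i,\theta)\le0$ by Lemma 1(b). Thus $e_q=0$ if and only if $q$ is adjacent to $\operatorname{supp}v$. In that case $\beta_q\in\Pi\cap\mathcal H$.

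*Identification of $\beta_q$.* The ideal $I(\mu)_{\max}$ corresponds to the longest element $v=w_\circ(K)\,w_\circ(K\setminus\{0\})$ of $W^K$, where $w_\circ$ denotes the longest element of a parabolic subgroup. This $v$ maps $\Pi_\mu$ into $\widehat\Pi$. It makes the highest root of $K$ negative, so its support is $K$. For this $v$ the roots $\beta_q$, $q\in Q$, are therefore distinct elements of $\Pi\cap\mathcal H$. So $1\le|Q|\le|\Pi\cap\mathcal H|$. This finishes the proof outside type $A$, where $|\Pi\cap\mathcal H|=1$.

In type $A$, let $\mu=\varepsilon_i-\varepsilon_{j+1}$. The permutation $w_\mu$ sends $1\mapsto i$ and $n+1\mapsto j+1$, and is increasing on the other indices. Hence $u^{-1}\alpha_{i-1}=\varepsilon_i-\varepsilon_{n+1}-\delta$. Firings in $K$ add to this root only roots orthogonal to $\theta$, and these involve neither $\varepsilon_1$ nor $\varepsilon_{n+1}$. So $\beta_{i-1}=\alpha_n$ whenever $e_{i-1}=0$. By symmetry, $\beta_{j+1}=\alpha_1$ whenever $e_{j+1}=0$. ∎

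## 4. Proof of Theorem B

Consider the Hasse graph of $\Delta^+$, whose edges join $\gamma$ to $\gamma+\alpha$ with $\alpha\in\Pi$. Fix $S$, and call $\deg_S$ the *degree*. Every positive root lies on an ascending path from a simple root to $\theta$. Along such a path the degree rises by $0$ or $1$ at each step.

**Lemma 3.** For $2\le k\le h(S)$, the subgraph induced on the roots of degrees $k-1$ and $k$ is connected.

*Proof.* We first recall the diamond property [P3, Lemma 3.2]: if $\gamma,\gamma+\alpha,\gamma+\alpha'\in\Delta^+$, with $\alpha\ne\alpha'$ simple, then $\gamma+\alpha+\alpha'$ is a root. Indeed, otherwise $(\gamma+\alpha,\alpha')\ge0$ and $(\gamma+\alpha',\alpha)\ge0$. The second inequality gives $(\gamma,\alpha)\ge0$. Then
$$(\gamma+\alpha,\gamma+\alpha')=(\gamma,\gamma)+(\alpha,\gamma)+(\gamma+\alpha,\alpha')>0,$$
so $\alpha-\alpha'$ is a root, which is absurd.

The graph on the positive roots of degree at most $k$ is connected. Each root descends to a simple root, and adjacent simple roots are joined through their sum, which has degree at most $2$.

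Now delete the roots of degree at most $k-2$ one at a time, in increasing order of $\deg_\Pi$. When $\gamma$ is deleted, its remaining neighbours all have the form $\gamma+\alpha$. Any two of them are joined through a root $\gamma+\alpha+\alpha'$, which has degree at most $k$ and is still present. So each deletion preserves connectedness. ∎

We need one more observation. Let $h=h(S)\ge2$ and $k=\lfloor h/2\rfloor+1$. An ascending path from a root in $\Pi\cap\mathcal H$ to $\theta$ stays in $\mathcal H$. It contains a root $\gamma\neq\theta$ of degree $k-1$, and $\theta-\gamma$ is then a root. Hence
$$\theta=\gamma+\gamma'\quad\text{for roots with }\deg_S\gamma=k-1,\quad\deg_S\gamma'=\begin{cases}k-1&h\text{ even},\\k&h\text{ odd}.\end{cases}\tag{4}$$

Put $I=f_2(S)$ and $S_0=f_1(I)$. The degree-zero subalgebra normalises $I$, so $S_0\subset S$. We claim that
$$f_2(S_0)=I\qquad\text{and}\qquad S\setminus S_0\subset T(I).\tag{5}$$

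If $h\le1$, then either $S=\varnothing$, or $|S|=1$ and $I\neq\varnothing$. In both cases $S_0=S$. So assume $h\ge2$, and let $\alpha_i\in S\setminus S_0$.

An edge with difference $\alpha_i$ in the graph of Lemma 3 would join a root of $I$ to a lower root outside $I$. This is impossible, since $\mathfrak g_{-\alpha_i}$ normalises $I$. By Lemma 3, $[\gamma:\alpha_i]$ is therefore constant on the roots of degrees $k-1$ and $k$. By (4), the constant is $n_i/2$.

Every root of $I$ lies above, or equals, a root of degree $k$. Every other positive root lies below, or equals, a root of degree $k-1$. This gives $\alpha_i\in T(I)$.

For $X\subset\Pi$ put
$$F_X(\gamma)=\sum_{\alpha_i\in X}\bigl(2[\gamma:\alpha_i]-n_i\bigr).$$
This function is order-preserving, and $f_2(X)=\{\gamma\in\Delta^+:F_X(\gamma)>0\}$. We have shown that $F_{S_0}=F_S$ in degrees $k-1$ and $k$. So $F_{S_0}$ is positive on $I$ and non-positive on $\Delta^+\setminus I$. This proves (5), and hence $f_2f_1f_2=f_2$.

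Statement (5) also gives one inclusion in the formula for $f_2^{-1}(I)$. For the other, let $I$ be reflexive and $X\subset T(I)$. Then $F_X\ge0$ on $I$ and $F_X\le0$ on $\Delta^+\setminus I$. So $f_2(f_1(I)\cup X)=I$.

Finally, $f_2f_1f_2=f_2$ implies that $f_1f_2$ and $f_2f_1$ are idempotent. Their images are thus their fixed-point sets, and $f_1,f_2$ are inverse bijections between these sets. ∎

## 5. Proof of Theorem C

Define a linear form $\phi$ on $\mathbb R\Delta\oplus\mathbb R\delta$ by
$$\phi(\beta_i)=1\ \text{ if }e_i>0,\qquad\phi(\beta_i)=0\ \text{ if }e_i\le0.$$
It takes non-negative integer values on $P$, and $\phi(\delta)=k:=k(I)$. It has three further properties.

First,
$$I=\{\gamma\in\Delta:\phi(\gamma)\ge k\}.\tag{6}$$
Indeed, if $\gamma\in I$, then $\gamma-\delta\in P$. If $\gamma\notin I$, then $\delta-\gamma\in P$ has level $1$, so its support contains a node with positive label.

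Second, for $\alpha\in\Pi$,
$$\phi(\alpha)=0\iff\alpha\in\Pi(I).\tag{7}$$
Indeed, a root in $P$ of level $0$ with no positive label on its support has only zero labels there. Now apply Lemma 1(b),(c).

Third, if $\mu$ is simple, then $\phi(\sigma)=1$. Otherwise all labels are at most $1$, and $\operatorname{lev}\sigma=2$ gives
$$\phi(\sigma)=2+\sum_{i\in J,\ e_i=-1}[\mu:\alpha_i].$$

By (7),
$$h(S)\le\phi(\theta)=2k-\phi(\sigma).$$
This proves the inequality. It also shows that equality holds in Theorem C if and only if both of the following hold:

* **(R1)** $\phi(\alpha)\le1$ for all $\alpha\in\Pi$;
* **(R2)** no node of $J$ has label $-1$.

Suppose equality holds. Then $\phi=\deg_S$ on $\Delta$, and $\lfloor h(S)/2\rfloor+1=k$. By (6), $I=\{\gamma:\deg_S\gamma\ge k\}=f_2(S)$.

Conversely, suppose $I=f_2(S)$. Put $k'=\lfloor h(S)/2\rfloor+1$, and extend $\deg_S$ to a linear form $\psi$ with $\psi(\delta)=k'$. We compare $\psi$ with $\phi$ on the four kinds of nodes in Lemma 1(b).

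* A minimal root of $I$ has degree $k'$. So $\psi(\beta_i)=0$ if $e_i=-1$.
* If $e_i=0$, then $\psi(\beta_i)=0$ by Lemma 1(c).
* A maximal root of $\Delta^+\setminus I$ has degree $k'-1$. So $\psi(\beta_i)=1$ if $e_i=1$.
* If $e_i=2$, then $h(S)$ is odd. Otherwise (4) would write $\beta_i=\sigma=(\delta-\gamma)+(\delta-\gamma')$ as a sum of two elements of $P$. So $\psi(\beta_i)=2k'-h(S)=1$.

Thus $\psi=\phi$. It follows that $h(S)=2k-\phi(\sigma)$ and $\phi(\sigma)=2k'-h(S)\le2$. So equality holds. ∎

## 6. Proof of Theorem D

By §5, $I$ is reflexive if and only if (R1) and (R2) hold. We first turn (R1) into a system of linear equations.

Call a node *active* if its label is non-zero. Attach a real unknown $t_i$ to each active node. For every root $\eta=\sum c_i\beta_i\in\Delta^+$ with $\phi(\eta)=1$, impose the equation
$$\sum_{i\text{ active}}c_ie_it_i=0.\tag{8}$$

**Lemma 4.** (R1) holds if and only if every solution $(t_i)$ of (8) is constant.

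*Proof.* Since $\phi\ge0$ on $\Pi$, condition (R1) holds if and only if the roots in $\Delta^+$ with $\phi\le1$ span $\mathbb R\Delta=\ker(\operatorname{lev})$. By (7), the roots with $\phi=0$ have the same span as the $\beta_i$ with $e_i=0$. So the linear forms vanishing on all roots in $\Delta^+$ with $\phi\le1$ are the forms $\beta_i\mapsto e_it_i$, where $t$ solves (8). Such a form is a multiple of $\operatorname{lev}$ exactly when $t$ is constant. ∎

As $\mathfrak g$ is not of type $A$, the extended diagram is a tree in which $0$ is an end node. The sum of the $\beta_i$ along any path is a root in $P$.

Call two active nodes *linked* if the path between them has no active interior node. The active nodes of any connected subdiagram are connected by links. Two nodes with label $-1$ are never linked, by Lemma 1(a).

Consider a root in (8) that does not involve a node with label $2$. Its support contains exactly two active nodes, with labels $1$ and $-1$, each with coefficient $1$. Supports are connected and path sums are roots, so these roots give exactly the equations
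$$t_i=t_j\qquad(i,j\text{ linked},\ e_i=1,\ e_j=-1).\tag{9}$$

### Non-simple rootlet

Here no label equals $2$, so (9) is the whole system. By Lemma 2, the labels on $J$ are $\langle\alpha_i,\mu^\vee\rangle$. So (R2) says that the long root $\mu$ is dominant for $J$, that is, $\mu$ is the highest root of $J$. Assume this from now on.

Suppose two nodes with label $1$ are linked. Their path sum has level $2$. By Lemma 1(a), the path contains $J$, and all non-zero coefficients of $\mu$ equal $1$. So $J$ is of type $A$. The two ends of $J$ then have label $1$, so they are the two given nodes.

If $J$ is not of type $A$, every link therefore gives an equation (9), and $I$ is reflexive.

Now let $J$ be of type $A$, with ends $i,i'$. Every link other than $\{i,i'\}$ gives an equation. There are two cases.

*An interior node of $J$ is the branch node.* Let $q\notin J\cup\{0\}$ be its third neighbour, and let $L$ be the component of $q$ in the complement of $J$. For $I(\mu)_{\min}$ the label of $q$ is $-1$. By Lemma 2(d), $L$ contains an active node for $I$ as well. So $L$ contains a node linked to both $i$ and $i'$, and its label must be $-1$. This forces $t_i=t_{i'}$, and $I$ is reflexive.

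*No interior node of $J$ is the branch node.* The only node outside $J$ that can be adjacent to the interior of $J$ is $0$. If it is, then $\langle\theta,\mu^\vee\rangle=1$, so $I=I(\mu)_{\min}$ and $e_0=0$. In either event, removing the link $\{i,i'\}$ disconnects the active nodes. So (9) has a non-constant solution, and $I$ is not reflexive.

This proves part 1.

### Simple rootlet

Let $\mu=\alpha_p$. Then $e_p=2$, and (R2) holds. Let $d\le3$ be the number of neighbours $r\neq0$ of $p$. Apart from the $L_r$, the complement of $p$ can only have the component $\{0\}$, and in that case $e_0=0$.

By Lemma 2(a),(d), each $L_r$ contains an active node, and hence a node $q_r$ linked to $p$. A root of level $3$ has coefficient at least $2$ at $p$, by Lemma 1(a). The path sum from $p$ to $q_r$ has coefficient $1$ there, so $e_{q_r}=-1$.

The diagram $D_r\setminus\{p\}$ is connected and has labels in $\{0,-1\}$. So $q_r$ is its only active node. If $I$ is not maximal, some label equals $1$. Then $D_r$ is a proper subdiagram and is of finite type.

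By Lemma 1(a), no two nodes with label $1$ in $L_r$ are linked. So (9) says exactly that $t$ is constant on each $L_r$.

The remaining roots in (8) have coefficient $1$ at $p$. They involve no label $1$ and have total coefficient $2$ on the nodes with label $-1$. Since supports are connected, they give equations
$$2t_p=t_{q_r}+t_{q_{r'}}.$$
For $r\ne r'$ this equation always occurs, from the path joining $q_r$ to $q_{r'}$. For $r=r'$ it occurs exactly when the following holds:

**$(*_r)$** Some root in $P$ has coefficient $1$ at $p$, coefficient $2$ at $q_r$, and coefficient $0$ at every other active node.

Solving these equations gives
$$I\text{ is reflexive}\iff d=3\ \text{ or some }(*_r)\text{ holds}.\tag{10}$$

To analyse $(*_r)$, take the affine Kac–Moody algebra with Chevalley generators $x_i$ for the base $(\beta_i)$, and grade it by the coefficient at $p$. The part of positive degree is generated by the part of degree $1$. The latter is spanned by the brackets $[x_{i_1},[\dots,[x_{i_s},x_p]\dots]]$ with all $i_j\ne p$. Generators from different components of the complement of $p$ commute, so those from $L_r$ may be applied first. This gives the following fact, in which imaginary roots are allowed.

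**(†)** Let $\eta$ be a root with coefficient $1$ at $p$ and coefficient at least $2$ at $q_r$. Then some root supported on $\operatorname{supp}\eta\cap(\{p\}\cup L_r)$ has coefficient $1$ at $p$ and coefficient exactly $2$ at $q_r$.

*Suppose $I$ is not maximal.* If $(*_r)$ holds, then (†) gives a root supported on $D_r$ with coefficient $2$ at $q_r$. So $q_r$ has coefficient at least $2$ in the highest root of $D_r$.

Conversely, suppose that coefficient is at least $2$. Take an ascending path of roots of $D_r$ from $\beta_{q_r}$ to the highest root. Let $\eta$ be its first member with coefficient $2$ at $q_r$, and let $c$ be the coefficient of $\eta$ at $p$. Then $\eta$ has level $2c-2\ge-1$. Its predecessor has level $2c-1\le2$, because roots of level at least $3$ have full support by Lemma 1(a). So $c=1$, and $(*_r)$ holds.

*Suppose $I$ is maximal.* Then the active nodes are $p$ and the $q_r$. Assume that $d\le2$ and that every $(*_r)$ fails. A root produced by (†) would have level $0$, so it would be real and would satisfy $(*_r)$. Hence every root with coefficient $1$ at $p$ has coefficient at most $1$ at each $q_r$.

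The root $\delta+\beta_{q_r}$ is a sum of $n_p$ such roots, so $n_{q_r}+1\le n_p$. By (2),
$$1=2n_p-\sum_rn_{q_r}\ge2n_p-2(n_p-1)=2,$$
a contradiction. So $I$ is reflexive by (10). This proves part 2. ∎

### Consequences

In a finite connected diagram not of type $A$, the highest root has coefficient $1$ only at long end nodes. Since $p$ is a long end node of $D_r$, Theorem D gives:

**(‡)** If $q_r$ is adjacent to $p$ and $D_r$ is not of type $A$, then $I$ is reflexive.

For $I(\alpha_p)_{\min}$ we have $q_r=r$ and $D_r\supset\{p\}\cup(L_r\setminus\{0\})$. So either $d=3$ or (‡) applies, and this ideal is reflexive. Theorem C now gives
$$h\bigl(f_1(I(\alpha_p)_{\max})\bigr)=2n_p-1,\qquad h\bigl(f_1(I(\alpha_p)_{\min})\bigr)=2n_p+1\quad\text{if }\alpha_p\perp\theta.$$
The same formulas follow in type $A$, where all ideals are reflexive. This recovers [P3, Theorem 4.2] without its case-by-case verification.

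Outside type $A$, the ideal $I(\alpha_p)_{\max}$ has $d+1$ active nodes, so $|f_1(I(\alpha_p)_{\max})|=d$. Thus $f_2(\{\alpha_i\})=I(\alpha_p)_{\max}$ forces $p$ to be an end node of the Dynkin diagram and $n_i=2n_p-1$. This explains a pattern observed in [P4, §3].

## 7. Proof of Corollary E

Types $A$ and $C$ are covered by [P3, Theorem 4.5]. In the other types we use Theorem D and the formula $|\mathrm{Ab}_\mu|=|W_K|/|W_{K\setminus\{0\}}|$.

By §6, every ideal in $\mathrm{Ab}_{\alpha_p}$ is reflexive in each of these cases:

* $|\mathrm{Ab}_{\alpha_p}|\le2$;
* $p$ is the branch node;
* for some $r$, we have $0\notin L_r$ and $\{p\}\cup L_r$ is not of type $A$. Here firings in $K$ do not change the labels on $L_r$, so (‡) applies.

**Type $G_2$.** The rootlet $\theta$ and the long simple root contribute one ideal each. With the empty ideal, the total is $3$.

**Type $F_4$.** We have $|\mathrm{Ab}_\mu|=1$ if $1\in J$, and $|\mathrm{Ab}_\mu|=2$ otherwise. The four connected sets $J\supset\{2,3\}$ contribute $6$ ideals. The two long simple roots contribute $3$. The total is $10$.

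**Types $B_n$ ($n\ge3$) and $D_n$ ($n\geq 4$).** Let $t=\min J$, and in type $D_n$ assume for now that $t\le n-2$. For $t=2$, $t=3$ and $t\ge4$, the diagram $K$ is respectively empty, equal to $\{0\}$, and of type $D_{t-1}$. So $|\mathrm{Ab}_\mu|=2^{t-2}$ for $t\ge2$. For $t=1$ we have $|\mathrm{Ab}_\mu|=1$, except that $|\mathrm{Ab}_{\alpha_1}|=2$.

In type $B_n$, the non-simple rootlets that qualify have $J=\{t,\dots,n\}$ with $t<n$. They contribute $1+\sum_{t=2}^{n-1}2^{t-2}=2^{n-2}$ ideals. All $2^{n-2}+1$ ideals with simple rootlet are reflexive. The total is $2^{n-1}+2$.

In type $D_n$, the qualifying sets $J$ with $|J|>1$ are $\{n-2,n-1,n\}$ and three sets for each $t\le n-3$. They contribute $2^{n-4}+3\cdot2^{n-4}=2^{n-2}$ ideals. The simple roots $\alpha_p$ with $p\le n-2$ contribute all of their $2^{n-3}+1$ ideals.

It remains to treat $p=n$, as $p=n-1$ is symmetric. Here $d=1$, and we write $D,q$ for $D_r,q_r$. The labels are $e_i=\operatorname{lev}\alpha_i+(\alpha_i,z)$, where
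$$z=(z_1,\dots,z_{n-2},1,1),\qquad z_i\in\{0,1\},\qquad\textstyle\sum z_i\text{ even}.$$
Indeed, the minimal ideal has $z=(0,\dots,0,1,1)$. Firing $0$ turns an initial $00$ into $11$, and the other firings turn $10$ into $01$. These moves reach all $2^{n-3}$ such vectors.

If $z$ has no zero in a position $\ge2$, the ideal is maximal. Otherwise let $j\ge2$ be the position of the last zero, so that $q=j$.

* If $z_{j-1}=0$, then $D\supset\{j-1,\dots,n\}$. The node $j$ has coefficient $2$ in the highest root of this subdiagram, so the ideal is reflexive.
* If $j=2$ and $z_1=1$, the same argument applies with the node $0$ in place of $1$.
* If $j\ge3$ and $z_{j-1}=1$, then $D=\{j,\dots,n\}$ and $j$ has coefficient $1$. The ideal is not reflexive.

The last case occurs $\sum_{j=3}^{n-2}2^{j-3}=2^{n-4}-1$ times. This leaves $2^{n-4}+1$ reflexive ideals. The total is
$$1+2^{n-2}+(2^{n-3}+1)+2(2^{n-4}+1)=2^{n-1}+4.$$

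**Types $E_6,E_7,E_8$.** Let $a_0=0,a_1,\dots,a_m$ be the path from $0$ to the branch node, and let $x,y$ be the lengths of the other two arms. Then
$$(m,x,y)=(2,2,2),\quad(3,1,3),\quad(5,1,2).$$
If the node of $J$ nearest to $0$ is $a_t$, then $K=\{a_0,\dots,a_{t-2}\}$ and $|\mathrm{Ab}_\mu|=t$. So the non-simple rootlets contribute
$$\bigl((x+1)(y+1)-1\bigr)\binom m2+xym=16,\ 30,\ 60.$$
The nodes $p=a_1,\dots,a_m$ contribute all of their $\binom{m+1}2=3,\ 6,\ 15$ ideals.

Now let $p$ be one of the other $x+y$ nodes. A branch $L_r$ not containing $0$ gives a diagram $D_r$ of type $A$. So only the branch containing $0$ matters, and we write $D,q$ for its data.

Except for $p=7$ in $E_7$, the diagram $K$ is a path starting at $0$, and its nodes are fired in order. Each non-maximal ideal has a single label $1$, at a node $j\in K$, and each $j\in K$ occurs once.

* If $j\in\{a_0,\dots,a_{m-2}\}$, the ideal is reflexive by (‡).
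* If $j$ is the branch node or one of its neighbours, then $D$ is of type $A$, and the ideal is not reflexive.
* The only other cases are $(p,j)=(1,6)$ and $(6,1)$ in $E_6$. There $D$ is of type $E_6$ and $q$ is the node on its short arm. That node has coefficient $2$, so the ideal is reflexive.

Counting also the maximal ideal, each such $p$ contributes $m$ ideals, with one more for each of $p=1,6$ in $E_6$.

For $p=7$ in $E_7$, the diagram $K$ is of type $D_6$, and firing gives twelve ideals:

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| nodes with label $1$ | 0 | 1 | 3 | 4 | 2,5 | 5 | 2 | 4 | 3 | 1 | 0 | none |
| nodes with label $-1$ | 6 | 0,6 | 1,6 | 3,6 | 4,6 | 2,6 | 5 | 2,5 | 4 | 3 | 1 | 0 |

Ideals 1 and 2 are reflexive by (‡). For ideals 3–9, $D$ is of type $A$. For ideal 10, $D$ is of type $D_6$ and $q=3$ has coefficient $1$. For ideal 11, $D$ is of type $E_7$ and $q=1$ has coefficient $2$. Ideal 12 is maximal. So exactly four of the twelve are reflexive.

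The nodes off the path $a_0,\dots,a_m$ therefore contribute $10$, $13$ and $15$ ideals. The totals are
$$1+16+3+10=30,\qquad1+30+6+13=50,\qquad1+60+15+15=91.\qquad∎$$
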